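\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={160mm,220mm}]{geometry}
\usepackage{amsmath,amssymb,cite,braket,hyperref}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Moments and Cumulants at Large Multiplicity\\in Scalar Quantum Field Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Correlation functions of $n$ fields escape fixed-order perturbation theory once $g^2n$ is of order one, where $g^2$ is the coupling.
For the moments of a massive scalar field, the required resummation was recently obtained in zero and one dimensions.
We determine the leading exponential behaviour of both moments and cumulants of a smeared field in mass-renormalised $\phi^4$ theory in $d\le4$ dimensions, for all values of $g^2n$.
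The results are rigorous and uniform in the cutoff for $d\le3$, while for $d=4$ they allow cutoffs as large as $\exp[o(1/g)]$.
They rest on a new inequality: at any coupling, every connected $n$-point function is bounded by its tree diagrams, evaluated with exact propagators.
We prove that the moments exponentiate, and resum their exponent by convergent upper and lower bounds.
The cumulants grow as $n!\,(g/j_c)^n$, where $j_c$ is the critical source of a classical field equation.
For general interactions $\phi^{2p}$, with a restricted cutoff if $d\ge2$, we obtain the exponent of the moments and a factorial lower bound on the growth of the cumulants in every dimension.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

A small coupling does not by itself make a quantum field theory (QFT) perturbative.
If an observable involves $n$ fields, the number of Feynman diagrams can compensate for the smallness of the coupling $g^2$, and the relevant parameter becomes $\epsilon=g^2n$.
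This mechanism is familiar from multiparticle production~\cite{Libanov,Son} and from operators of large charge~\cite{Badel}.
In both cases one expects a nontrivial saddle point to take over in the double scaling limit $g\to0$, $n\to\infty$ at fixed $\epsilon$.

Schenk~\cite{Schenk} recently posed this problem for the moments $\gamma_n$ and cumulants $G_n$ of a massive field with a $\phi^{2p}$ interaction, smeared in space with a test function $f$.
In quantum mechanics (QM), he identified the exponent of the moments from patterns in high orders of perturbation theory, and found numerically that the cumulants grow factorially.
In zero dimensions, such growth follows from the complex zeros of the partition function~\cite{Goldberg,Schenk} (see also~\cite{Bender}).
The extension to higher dimensions was left open, with the caveat that an all-orders resummation might be out of reach.

Some related results are known in constructive field theory.
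Semiclassical large deviation principles hold for $\phi^4$ theory in the plane~\cite{BG} and on the three-dimensional torus~\cite{KM}.
They describe probabilities of real field configurations to exponential accuracy, and so do not resolve the cancellations that determine cumulants.
Newman~\cite{Newman} expressed the cumulants of $\phi^4$ theory through its Lee-Yang zeros, which reduces their growth rate to the position of the first zero.
For the near-critical planar Ising model in a uniform field, this position has recently been determined up to constant factors~\cite{BCS}.
Finally, the skeleton inequalities of Brydges, Fr\"ohlich and Sokal~\cite{BFSokal}, extended to all orders in the coupling in~\cite{BF}, bound the connected four-point function by its tree diagram.

In this work, we prove the tree bound for any number of external legs and use it to treat the double scaling limit in QFT.
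For the moments, we show that
\begin{equation}
 \gamma_n=g^{-n}\exp\left[\frac{F(\epsilon)+o(1)}{g^2}\right]
 \label{eq:intro1}
\end{equation}
for every $\epsilon>0$, and we find the large-$\epsilon$ behaviour of $F$ in closed form for all $p$ and $d$.
For $p=2$, finitely many tree diagrams give upper and lower bounds on $F$, which converge for all $\epsilon$.
For the cumulants of the quartic theory, we show that
\begin{equation}
 G_n=(-1)^{n/2-1}\,n!\,g^{n-2}\left[j_c+o(1)\right]^{-n}
 \label{eq:intro2}
\end{equation}
as $g\to0$ and $n\to\infty$ at any relative rate.
The constant $j_c$ is fixed by a classical field equation, and equals $\sqrt2$ in QM.
For $\phi^4$ theory in $d\le3$, these statements hold in the continuum and in infinite volume.
To our knowledge, the tree bound for general $n$, the sharp rate~\eqref{eq:intro2} and the resummation for $d\ge2$ are new.
The formulae for $F$ inferred in~\cite{Schenk} follow as the special case $d=1$.

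Section~\ref{sec:setup} specifies the limits we take and the known results we rely on.
The tree bound is derived in Section~\ref{sec:trees} and applied to moments and cumulants in Section~\ref{sec:main}.
Section~\ref{sec:conclusions} contains our conclusions, and two appendices supply technical steps.

\section{Smeared Fields in the Double Scaling Limit}
\label{sec:setup}

\subsection{Regularisation and removal of the cutoffs}

We define the path integral on the periodic lattice $\Lambda=a\mathbb Z^d\cap[-L/2,L/2)^d$, with $a\le1\le L$ and $L/a$ even.
On the lattice, $\int\md^dx$ stands for $a^d\sum_x$, functional derivatives are $a^{-d}$ times partial derivatives, and $\Delta$ is the nearest-neighbour Laplacian.
The eigenvalues of $-\Delta$ are $\hat k^2=4a^{-2}\sum_i\sin^2(ak_i/2)$.
Normalised expectation values are taken with the weight $\me^{-S_E}$, where
\begin{equation}
 S_E=\int\md^dx\left(\frac12\phi\,(-\Delta+m_0^2)\,\phi+\frac{g^{2p-2}}{2p}\phi^{2p}\right),\qquad p\ge2 .
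\end{equation}
We denote the exact propagator, the susceptibility and the bubble diagram by
\begin{equation}
 P(x,y)=\braket{\phi(x)\phi(y)},\qquad \chi=\int\md^dx\,P(0,x),\qquad B=\int\md^dx\,P(0,x)^2 .
\end{equation}
The free propagator $(-\Delta+1)^{-1}$ is called $D_\Lambda$ on the lattice and $D$ on $\mathbb R^d$.
Kernels also denote the corresponding integral operators, and $K$ stands for constants independent of $g$, $a$, $L$ and $n$.

Let $f\ge0$ be a fixed nonzero Schwartz function on $\mathbb R^{d-1}$, such as the Gaussian of~\cite{Schenk}.
For $d=1$ we set $f=1$.
The smeared field is
\begin{equation}
 \phi_f=\int\md^dx\,\rho(x)\phi(x),\qquad \rho(t,\mathbf x)=\delta(t)f(\mathbf x),
\end{equation}
where on the lattice $\delta(t)=a^{-1}\delta_{t,0}$ and $f$ is periodised.
Its moments and cumulants are defined by
\begin{equation}
 Z(J)=\braket{\me^{J\phi_f}}=\sum_n\frac{\gamma_n}{n!}J^n,\qquad \log Z(J)=\sum_n\frac{G_n}{n!}J^n .
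\end{equation}
Only even $n$ contribute, and $n$ is even from now on.
If $R$ is the distance from the origin to the nearest zero of $Z$, then $\limsup_n(|G_n|/n!)^{1/n}=1/R$.

Unless stated otherwise, limits are taken along an arbitrary sequence with $g\to0$, $a\to0$ and $L\to\infty$, in one of two regimes.
\begin{itemize}
\item[(I)] \emph{Renormalised quartic theory.}
Here $p=2$ and $d\le4$, and $m_0^2$ is fixed by the condition $\chi=1$.
This is possible because $\chi$ varies continuously from $\infty$ to $0$ as $m_0^2$ runs over $\mathbb R$.
For $d\le3$ we assume no relation between $g$, $a$ and $L$.
For $d=4$ we require $g\log a\to0$.
\item[(II)] \emph{General interactions.}
Here $p$ and $d$ are arbitrary, $m_0^2=1$, and $g^2D_\Lambda(0)\to0$.
The last condition is automatic in QM.
It amounts to $g^2\log a\to0$ for $d=2$ and to $g^2a^{2-d}\to0$ for $d\ge3$.
\end{itemize}
Some restriction is to be expected for $d=4$, where scaling limits at fixed coupling are Gaussian~\cite{ADC}.

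\subsection{Known inequalities}

We use the following results, all of them on a finite lattice.

For $p=2$ and arbitrary, site-dependent real values of $m_0^2$, the connected correlation functions satisfy
\begin{equation}
 (-1)^{n/2-1}G_n(x_1,\dots,x_n)\ge0,\qquad
 \frac{\delta}{\delta m_0^2(y)}\,(-1)^{n/2-1}G_n(x_1,\dots,x_n)\le0 ,
 \label{eq:signs}
\end{equation}
where points may coincide.
For Ising ferromagnets, the sign is due to Shlosman~\cite{Shlosman}, and monotonicity in each coupling to Camia, Jiang and Newman~\cite{CJN}.\footnote{A gap in the original proof of monotonicity was found in~\cite{BCS}. The erratum to~\cite{CJN} gives a new proof of the unchanged statement.}
Both pass to $\phi^4$ theory by the Griffiths-Simon construction~\cite{SG}, in which raising the mass at a site lowers the couplings within a block of Ising spins.

Again for $p=2$, the Lee-Yang theorem gives~\cite{SG,Newman}
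\begin{equation}
 Z(J)=\me^{bJ^2}\prod_k\left(1+\frac{J^2}{\alpha_k^2}\right),\qquad b\ge0,\quad\alpha_k>0,\quad\sum_k\alpha_k^{-2}<\infty .
 \label{eq:LY}
\end{equation}

For any $p$, expectation values of products of fields are nonnegative in the presence of a nonnegative source, by Griffiths' first inequality~\cite{GJ}.
Together with the infrared bound~\cite{FSS}, this gives
\begin{equation}
 0<\hat P(k)\le\min\left(\chi,\hat k^{-2}\right)
 \label{eq:IR}
\end{equation}
for the Fourier transform of the propagator.
Finally, for $m_0^2=1$ and any real source, the Brascamp-Lieb inequality~\cite[Theorem~5.1]{BL} bounds centred moments by their Gaussian values,
\begin{equation}
 \big\langle\,|\phi(x)-\braket{\phi(x)}|^r\big\rangle\le K_r\,D_\Lambda(0)^{r/2},\qquad r\ge1 .
 \label{eq:BL}
\end{equation}

In regime (I) with $d\le3$, the cutoffs may be removed before $g$ is sent to zero.
Indeed, \eqref{eq:LY} and~\eqref{eq:IR} give $|Z(J)|\le\me^{K|J|^2}$.
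At fixed $g$, the function $Z$ therefore has locally uniform limit points as $a\to0$ and $L\to\infty$, along which $\gamma_n$, $G_n$ and $R$ converge.
By choosing a diagonal sequence, all our results apply to any such limit point.

\section{Tree Diagrams as Bounds on Connected Correlation Functions}
\label{sec:trees}

In this section $p=2$, while $d$, $a$, $L$, $m_0^2$ and $g>0$ are arbitrary.
We will show that, for all even $n\ge4$,
\begin{equation}
 0\le(-1)^{n/2-1}G_n(x_1,\dots,x_n)\le(6g^2)^{n/2-1}\sum_{\text{trees}}\int\prod_{\text{vertices }y}\md^dy\prod_{\text{lines }(y,y')}P(y,y') .
 \label{eq:treebound}
\end{equation}
The sum runs over all tree diagrams with quartic vertices and labelled external points $x_1,\dots,x_n$.
The case $n=4$ is the inequality of~\cite{BFSokal}.
Our derivation combines the random-walk method of~\cite{BFSpencer,BFSokal} with an imaginary source, for which all terms acquire definite signs.

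\subsection{An exact equation for the mean field}

For a function $\ell\ge0$ on $\Lambda$, a subscript $\ell$ refers to the theory with squared mass $m_0^2+2g^2\ell(x)$.
The subscript is dropped for $\ell=0$.
We introduce the power series in $h$
\begin{equation}
\begin{aligned}
 U_\ell&=-g^2\log\Big\langle\me^{\frac ig\int h\phi}\Big\rangle_\ell, &
 M_\ell(x)&=\frac{\delta U_\ell}{\delta h(x)},\\
 \Gamma_\ell(x,y)&=\frac{\delta M_\ell(x)}{\delta h(y)}, &
 \Theta_\ell(x)&=\Gamma_\ell(x,x)-P_\ell(x,x).
\end{aligned}
\end{equation}
The $n$-th derivative of $U$ at $h=0$ is $g^{2-n}(-1)^{n/2-1}G_n(x_1,\dots,x_n)$, and $\Theta_\ell(x)$ is $\Gamma_\ell(x,x)$ without its constant term.
Let $\preceq$ denote an inequality that holds for each Taylor coefficient in $h$.
Then~\eqref{eq:signs} implies
\begin{equation}
 0\preceq M_\ell\preceq M,\qquad 0\preceq\Gamma_\ell\preceq\Gamma,\qquad 0\preceq\Theta_\ell\preceq\Theta .
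 \label{eq:order}
\end{equation}

In the presence of the source, the first three cumulants of $\phi(x)$ are $iM_\ell(x)/g$, $\Gamma_\ell(x,x)$ and $-ig\,\delta\Theta_\ell(x)/\delta h(x)$.
The Dyson-Schwinger equation at the point $x$ thus reads
\begin{equation}
 (-\Delta+m_0^2+2g^2\ell)M_\ell-M_\ell^3+3g^2M_\ell\,\Gamma_\ell(x,x)-g^4\frac{\delta\Theta_\ell(x)}{\delta h(x)}=h .
 \label{eq:DS}
\end{equation}
A derivative with respect to $\ell(x)$ inserts $-g^2\phi^2(x)$.
Hence $\delta U_\ell/\delta\ell(x)=-g^2M_\ell(x)^2+g^4\Theta_\ell(x)$, and
\begin{equation}
 \frac{\delta M_\ell(y)}{\delta\ell(x)}=-2g^2M_\ell(x)\Gamma_\ell(x,y)+g^4\frac{\delta\Theta_\ell(x)}{\delta h(y)} .
 \label{eq:dM}
\end{equation}
We also need the positive weight
\begin{equation}
 z(\ell)=\Big\langle\me^{-\int(m_0^2\ell+g^2\ell^2+g^2\ell\phi^2)}\Big\rangle,\qquad
 -\frac{\delta\log z}{\delta\ell(x)}=m_0^2+2g^2\ell(x)+g^2P_\ell(x,x).
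 \label{eq:z}
\end{equation}
When \eqref{eq:DS}, \eqref{eq:dM} at $y=x$ and~\eqref{eq:z} are combined, the bare mass and the derivative of $\Theta_\ell$ drop out,
\begin{equation}
 -\left(\Delta_x+\frac{\delta}{\delta\ell(x)}\right)z(\ell)M_\ell(x)=z(\ell)\left[h+M_\ell^3-g^2M_\ell\Theta_\ell\right](x).
 \label{eq:generator}
\end{equation}

Let $\omega_s$ be the continuous-time random walk on $\Lambda$ with generator $\Delta$, and let $\E_x$ denote the average over walks starting at $x$.
Its local time is $\ell_s(y)=\int_0^s\md s'\,a^{-d}\delta_{y,\omega_{s'}}$.
The operator in brackets on the left of~\eqref{eq:generator} generates the Markov process $(\omega_s,\ell_s)$, so the equation can be integrated along the walk, coefficient by coefficient in $h$.
There is no boundary term at $s=\infty$.
This follows from~\eqref{eq:order} and from $\int\ell_s=s$, which gives $z(\ell+\ell_s)\le z(\ell)\exp(-m_0^2s-g^2s^2/L^d)$.

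The terms linear in $h$ reproduce the random-walk representation of the propagator~\cite{BFSpencer},
\begin{equation}
 z(\ell)\,(P_\ell\psi)(x)=\int_0^\infty\md s\;\E_x\left[z(\ell+\ell_s)\,\psi(\omega_s)\right],
 \label{eq:RW}
\end{equation}
valid for any function $\psi$.
Keeping all orders in $h$ and starting from $\ell=0$, we obtain the exact equation
\begin{equation}
 M(x)=(Ph)(x)+\int_0^\infty\md s\;\E_x\left[z(\ell_s)\left(M_{\ell_s}^3-g^2M_{\ell_s}\Theta_{\ell_s}\right)(\omega_s)\right].
 \label{eq:exact}
\end{equation}

\subsection{The upper bound}

By~\eqref{eq:order}, the expression in round brackets in~\eqref{eq:exact} is $\preceq M^3$.
Applying~\eqref{eq:RW} with $\psi=M^3$ gives
\begin{equation}
 M\preceq Ph+PM^3 .
 \label{eq:sub}
\end{equation}
Let $T$ be the power series without constant term that solves $T=Ph+PT^3$.
Each coefficient of $M^3$ involves only coefficients of $M$ of lower degree, and these are nonnegative.
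Induction on the degree therefore shows that $0\preceq M\preceq T$.
The derivatives of $T$ at $h=0$ are the sums over tree diagrams, with a factor $3!$ for each vertex.
This proves~\eqref{eq:treebound}.

We will repeatedly use a simple consequence of positivity.
For $h\ge0$, the sum of the series $T$ is the increasing limit of the iteration $T\mapsto Ph+PT^3$ started at zero.
It is thus bounded by any \emph{supersolution}, that is, by any $\bar T\ge0$ with $Ph+P\bar T^3\le\bar T$.

\subsection{The size of loop corrections}

We next show that the bound is saturated when $g^2B$ is small.
Suppose that $\chi\le1$, and evaluate all series at a source $h\ge0$ with $\|Ph\|_\infty\le1/4$.
The constant $1/3$ is a supersolution, so the series converge and $0\le M_\ell\le M\le T\le1/3$.

Differentiating~\eqref{eq:sub} gives $\Gamma\preceq P+3PM^2\Gamma$.
By iteration, $\Gamma\le\sum_{k\ge0}3^{-k}P^{k+1}$ as kernels, where $P^k$ is an operator power.
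Since $0<\hat P\le1$, we have $P^k(x,x)\le B$ for $k\ge2$, and so
\begin{equation}
 \Theta(x)\le\frac B2,\qquad \int\md^dy\,P(x,y)\Gamma(x,y)\le\frac{3B}2 .
 \label{eq:bubbles}
\end{equation}
By~\eqref{eq:RW}, the term containing $\Theta$ in~\eqref{eq:exact} is at most $g^2B/6$ in modulus.

It remains to replace $M_{\ell_s}^3$ by $M^3$.
The last term of~\eqref{eq:dM} is nonnegative, so integration from $0$ to $\ell$ gives $M(y)-M_\ell(y)\le\frac23g^2\int\md^dx\,\ell(x)\Gamma(x,y)$.
Consequently,
\begin{equation}
 \left(M^3-M_{\ell_s}^3\right)(\omega_s)\le\frac{2g^2}9\int_0^s\md s'\,\Gamma(\omega_{s'},\omega_s).
\end{equation}
We use the Markov property at time $s'$ and apply~\eqref{eq:RW} to the rest of the walk.
This yields
\begin{equation}
\begin{split}
 &\int_0^\infty\md s\int_0^s\md s'\,\E_x\left[z(\ell_s)\Gamma(\omega_{s'},\omega_s)\right]\\
 &\qquad=\int_0^\infty\md s'\,\E_x\left[z(\ell_{s'})\int\md^dy\,P_{\ell_{s'}}(\omega_{s'},y)\Gamma(\omega_{s'},y)\right]\le\frac{3B}2 ,
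\end{split}
\end{equation}
where the last step uses $P_\ell\le P$, the bound~\eqref{eq:bubbles} and $\chi\le1$.
The replacement therefore costs at most $g^2B/3$.
Altogether $M\ge Ph+PM^3-g^2B/2$.
Subtracting this from the equation for $T$, we find $\|T-M\|_\infty\le\frac13\|T-M\|_\infty+g^2B/2$, and hence
\begin{equation}
 0\le T-M\le\tfrac34\,g^2B .
 \label{eq:loops}
\end{equation}
The bare mass does not appear in this estimate, which is why it survives the continuum limit.

\section{Moments and Cumulants in Quantum Field Theory}
\label{sec:main}

To apply these bounds, we need to know that the exact propagator approaches the free one.
Let $C_0$ be the space of continuous functions on $\mathbb R^d$ that vanish at infinity.
Appendix~\ref{app:prop} shows that in regime (I) we have $g^2B\to0$, as well as
\begin{equation}
 \|P\rho-D\rho\|_\infty\to0,\qquad \|P\psi-D\psi\|_\infty\to0\quad\text{for every }\psi\in C_0 ,
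 \label{eq:prop}
\end{equation}
with suprema taken over $\Lambda$.
The limits~\eqref{eq:prop} also hold in any dimension with $D_\Lambda$ in place of $P$.

\subsection{The classical saddle point}

We write $\kappa=2p-1$ and $v=D\rho$.
The function $v$ is positive, continuous and rapidly decreasing.
The classical generating function is
\begin{equation}
 w(j)=\max_\varphi\left(j\varphi_f-S[\varphi]\right),\qquad
 S[\varphi]=\int_{\mathbb R^d}\md^dx\left(\frac12(\partial\varphi)^2+\frac12\varphi^2+\frac{\varphi^{2p}}{2p}\right).
 \label{eq:w}
\end{equation}
Since $\rho\in H^{-1}$ and $S$ is strictly convex and coercive on $H^1\cap L^{2p}$, there is a unique maximiser $u_j$.
It satisfies
\begin{equation}
 u_j+Du_j^\kappa=jv,\qquad w'(j)=\int\md^dx\,\rho\,u_j .
 \label{eq:eom}
\end{equation}
For $j\ge0$, comparison with $|u_j|$ shows that $u_j\ge0$.
Hence $u_j\le jv$ and $u_j\in C_0$.

The maximum principle shows that~\eqref{eq:eom} has only one solution in $C_0$, and that its linearisation $1+\kappa Du_j^{\kappa-1}$ is injective.
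This operator is the identity plus a compact operator on $C_0$, and is thus invertible.
By the implicit function theorem, $u_j$ and $w(j)$ are analytic on the whole real axis.
Moreover, $w$ is even and convex, and $jw'(j)$ increases strictly from $0$ to $\infty$ for $j>0$.

Up to a minus sign for each vertex, the Taylor series of $u_j$ is the tree expansion
\begin{equation}
 m(j)=\sum_km_kj^k,\qquad m=jv+Dm^\kappa ,
 \label{eq:m}
\end{equation}
whose coefficients $m_k\in C_0$ are nonnegative.
All trees contributing to $m_k$ have the same number of vertices, so there are no cancellations.
We define
\begin{equation}
 \tau_n^\cl=\int\md^dx\,\rho\,m_{n-1},\qquad \frac1{j_c}=\limsup_{n\to\infty}\left(\tau_n^\cl\right)^{1/n},
\end{equation}
so that $j_c$ is the radius of convergence of $w$ at the origin.
In Appendix~\ref{app:jc} we show that $0<j_c<\infty$, and that the series~\eqref{eq:m} converges in $C_0$ for $0<j<j_c$.
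Thus $j_c$ is the threshold above which the equation
\begin{equation}
 (-\Delta+1)\,m=m^{2p-1}+j\rho
\end{equation}
ceases to have a bounded nonnegative solution.

\subsection{Convergence of the generating function}

The quantum counterparts of $w$ and $\tau_n^\cl$ are
\begin{equation}
 w_g(j)=g^2\log Z(j/g),\qquad \tau_n=\frac{g^{2-n}|G_n|}{(n-1)!} .
\end{equation}
We now establish that, in both regimes,
\begin{equation}
 w_g(j)\to w(j)\qquad\text{for all real }j .
 \label{eq:wlimit}
\end{equation}

In regime (I), we choose $h=j\rho$ in Section~\ref{sec:trees}, so that $\int\rho M=\sum_n\tau_nj^{n-1}$.
By~\eqref{eq:prop}, the condition $\|Ph\|_\infty\le1/4$ eventually holds at $j_0=1/(8\|v\|_\infty)$.
The series $T-M$ has nonnegative coefficients.
According to~\eqref{eq:loops}, its $k$-th coefficient is therefore at most $j_0^{-k}g^2B$, which tends to zero.
By~\eqref{eq:prop} and induction on $k$, the $k$-th coefficient of $T$ converges uniformly to $m_k$.
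It follows that
\begin{equation}
 \tau_n\to\tau_n^\cl\qquad\text{for each fixed }n .
 \label{eq:fixedn}
\end{equation}

The Lee-Yang theorem carries this information beyond the radius of convergence.
From~\eqref{eq:LY},
\begin{equation}
 w_g'(j)=j\int\frac{\mu_g(\md y)}{1+j^2y},\qquad \tau_n=\int y^{n/2-1}\mu_g(\md y),
 \label{eq:mug}
\end{equation}
where the positive measure $\mu_g$ has mass $2b$ at $y=0$ and mass $2\alpha_k^{-2}$ at $y=(g\alpha_k)^{-2}$.
By~\eqref{eq:fixedn}, its moments converge to a sequence that grows at most exponentially.
Such a sequence determines a unique measure, so $\mu_g$ converges weakly to a positive measure $\mu$ on $[0,j_c^{-2}]$ with moments $\tau^\cl_n$.
Hence $w_g'$ converges, locally boundedly, on the whole real axis.
Its limit is real analytic and has the same Taylor series as $w'$, so the two agree everywhere.
This proves~\eqref{eq:wlimit}, together with the representation
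\begin{equation}
 \frac{w'(j)}j=\int\frac{\mu(\md y)}{1+j^2y} .
 \label{eq:stieltjes}
\end{equation}

In regime (II) we use convexity instead.
Let $j\ge0$, let $\braket{\cdot}_j$ include the factor $\me^{j\phi_f/g}$, and set $\bar\varphi=g\braket\phi_j$.
The Dyson-Schwinger equation is $(-\Delta+1)\bar\varphi+\braket{(g\phi)^\kappa}_j=j\rho$.
Griffiths' inequality then gives $0\le\bar\varphi\le jD_\Lambda\rho\le Kj$.
Expanding $(g\phi)^\kappa$ around $\bar\varphi$ and using~\eqref{eq:BL}, we find
\begin{equation}
 (-\Delta+1)\bar\varphi+\bar\varphi^\kappa=j\rho+o(1)
 \label{eq:approx}
\end{equation}
uniformly on $\Lambda$.
By~\eqref{eq:prop}, the lattice function $\tilde u=D_\Lambda(j\rho-u_j^\kappa)$ equals $u_j+o(1)$, and so it satisfies~\eqref{eq:approx} too.
At a positive maximum of $\bar\varphi-\tilde u$, both $-\Delta(\bar\varphi-\tilde u)$ and $\bar\varphi^\kappa-\tilde u^\kappa$ are nonnegative.
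The maximum is therefore $o(1)$, and the same argument applies to a negative minimum.
Thus $w_g'(j)=\int\rho\bar\varphi\to w'(j)$, and~\eqref{eq:wlimit} follows by dominated convergence.

\subsection{Exponentiation and resummation of the moments}

We can now take the double scaling limit, $g^2n\to\epsilon\in(0,\infty)$.
For any $j>0$, the inequality $|X|^n\le(n/\me J)^n\me^{J|X|}$ with $J=j/g$ gives
\begin{equation}
 g^n\gamma_n\le2\left(\frac{g^2n}{\me j}\right)^n\me^{w_g(j)/g^2}.
\end{equation}
For a lower bound, let $j=j(\epsilon)$ be the positive solution of $jw'(j)=\epsilon$, and set $y=w'(j)$.
We have $\braket{\me^{\eta\phi_f/g}}_j=\exp\{[w_g(j+\eta)-w_g(j)]/g^2\}$.
Fix $0<\delta<y$.
Markov's inequality for small $\eta$ of either sign, combined with~\eqref{eq:wlimit}, shows that $|g\phi_f-y|<\delta$ with probability tending to one in the presence of the source.
Since $n$ is even, we eventually have
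\begin{equation}
 g^n\gamma_n=\me^{w_g(j)/g^2}\Big\langle(g\phi_f)^n\me^{-j\phi_f/g}\Big\rangle_j\ge\frac12(y-\delta)^n\,\me^{[w_g(j)-j(y+\delta)]/g^2}.
\end{equation}
The exponents of the two bounds agree as $\delta\to0$.
In both regimes, we conclude that
\begin{equation}
 g^2\log\left(g^n\gamma_n\right)\to F(\epsilon)=\min_{j>0}\left[w(j)+\epsilon\log\frac\epsilon j-\epsilon\right].
 \label{eq:F}
\end{equation}
This is~\eqref{eq:intro1}.
Equivalently, $-F$ is the minimum of the effective action $S[\varphi]-\epsilon\log|\varphi_f|$, which is attained at $u_{j(\epsilon)}$.

For $p=2$, the representation~\eqref{eq:stieltjes} provides a resummation of $F$.
It states that $w'(j)/j=\sum_k\tau_{2k+2}^\cl(-j^2)^k$ is a Stieltjes function of $j^2$ with a compactly supported measure.
For such functions, the Pad\'e approximants $[N-1/N]$ and $[N/N]$ are again Stieltjes functions.
On the positive axis they are lower and upper bounds, respectively, and they converge locally uniformly~\cite[Chapter~5]{Baker}.
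Multiplying by $j$ and integrating gives functions $w_N^-\le w\le w_N^+$.
Let $F_N^\pm$ be the infimum in~\eqref{eq:F} with $w_N^\pm$ in place of $w$.
Then
\begin{equation}
 F_N^-(\epsilon)\le F(\epsilon)\le F_N^+(\epsilon),\qquad \lim_{N\to\infty}F_N^\pm(\epsilon)=F(\epsilon)\qquad\text{for every }\epsilon>0 .
 \label{eq:pade}
\end{equation}
The infima converge because the functions being minimised are convex in $\log j$, and their limit has a unique minimum.
The bounds~\eqref{eq:pade} involve only tree diagrams with at most $2N$ vertices.
For example, $\tau_2^\cl=\int\rho v$ and $\tau_4^\cl=\int v^4$ give
\begin{equation}
 \frac{(\tau_2^\cl)^2}{2\tau_4^\cl}\log\left(1+\frac{\tau_4^\cl}{\tau_2^\cl}j^2\right)\le w(j)\le\frac{\tau_2^\cl}2j^2 .
\end{equation}

At large $\epsilon$, the exponent can be found explicitly for all $p$ and $d$.
Let $q=1+1/p$, and substitute $\varphi=j^{1/p}\psi(j^{1-1/p}t,\mathbf x)$ in~\eqref{eq:w}.
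This gives
\begin{equation}
 \frac{w(j)}{j^q}=\max_\psi\left[\psi_f-\int\md^dx\left(\frac{\dot\psi^2}2+\frac{\psi^{2p}}{2p}\right)-\frac{j^{2/p-2}}2\int\md^dx\left((\nabla_{\mathbf x}\psi)^2+\psi^2\right)\right].
\end{equation}
As $j\to\infty$, the right-hand side increases to the supremum without the last term, in which different points $\mathbf x$ decouple.
We have $\dot\psi^2/2+\psi^{2p}/(2p)\ge|\dot\psi||\psi|^p/\sqrt p$, so a profile with $\psi(0,\mathbf x)=y\ge0$ costs at least $2y^{p+1}/[(p+1)\sqrt p]$.
Equality holds for $\dot\psi=-\operatorname{sgn}(t)\psi^p/\sqrt p$.
It is approached by admissible functions if we take $y(\mathbf x)$ smooth with compact support and cut off at large $|t|$.
Maximising over $y$, we find
\begin{equation}
 \lim_{j\to\infty}\frac{w(j)}{j^q}=\frac Aq,\qquad A=\left(\frac{\sqrt p}2\right)^{1/p}\int\md^{d-1}x\,f^q .
\end{equation}
Hence $(1-\delta)Aj^q/q-K_\delta\le w(j)\le Aj^q/q$ for every $\delta>0$.
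Inserting both bounds into~\eqref{eq:F} yields, as $\epsilon\to\infty$,
\begin{equation}
 F(\epsilon)=\frac\epsilon{p+1}\left[\log\left(\frac{\sqrt p}2\,\epsilon\right)-1\right]+\epsilon\log\|f\|_{L^{1+1/p}}+o(\epsilon).
 \label{eq:largeeps}
\end{equation}
The suppression by $1/(p+1)$ that was observed in QM~\cite{Schenk} thus holds in every dimension.
To this accuracy, the dimension enters only through a norm of the test function.
For a normalised Gaussian of width $\sigma$,
\begin{equation}
 \log\|f\|_{L^{1+1/p}}=-\frac{d-1}{2(p+1)}\left[\log(2\pi\sigma^2)+p\log\left(1+\frac1p\right)\right].
\end{equation}

In QM, equation~\eqref{eq:eom} can be integrated.
With $y=u_j(0)$ and $\xi=y^{2p-2}/p$, energy conservation and the jump of $\dot u_j$ at $t=0$ give $j=2y\sqrt{1+\xi}$.
Since $\epsilon=jy$ and $F'(\epsilon)=\log y$, we have
\begin{equation}
 F'(\epsilon)=\frac12\log\frac\epsilon2-\frac14\log(1+\xi),\qquad \xi(1+\xi)^{(p-1)/2}=\frac1p\left(\frac\epsilon2\right)^{p-1}.
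\end{equation}
Lagrange inversion, followed by integration from $F(0)=0$, gives the small-$\epsilon$ expansion
\begin{equation}
 F=\frac\epsilon2\left(\log\frac\epsilon2-1\right)+\frac14\sum_{k\ge1}\frac{(-1)^k\,\Gamma\!\left(\frac{k(p+1)}2\right)}{k!\;\Gamma\!\left(1+\frac{k(p-1)}2\right)}\,\frac{\epsilon^{k(p-1)+1}}{(2^{p-1}p)^k\,[k(p-1)+1]} ,
\end{equation}
where $\Gamma$ is Euler's function.
This proves the coefficient formula that was found by inspection in~\cite{Schenk}.\footnote{The prefactor that accompanies this exponent is $g^{-n}$, as the free theory confirms. It is printed as $g^{-2n}$ in~\cite{Schenk}.}

\subsection{The growth rate of cumulants}

The convergence of $w_g$ on the real axis does not determine the large-$n$ cumulants.
A single zero of $Z$ well inside the circle $|J|=j_c/g$ would leave no trace in the limit of $w_g$, yet it would dominate $G_n$ at large $n$.
For $p=2$, the tree bound excludes such zeros.

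Consider regime (I), and fix $0<j<j'<j_c$.
With $\theta=j/j'$, define $\bar T=\theta\,m(j')+(1-\theta)/2$.
Convexity gives $\bar T^3\le\theta\,m(j')^3+(1-\theta)/8$.
Since $m(j')\in C_0$, we can apply~\eqref{eq:prop} and~\eqref{eq:m} to find
\begin{equation}
 jP\rho+P\bar T^3\le\theta\,m(j')+\frac{1-\theta}8+o(1).
\end{equation}
Thus $\bar T$ is eventually a supersolution, and $\sum_n\tau_nj^{n-1}\le\int\rho\bar T$.
For every $j<j_c$ we therefore have, eventually along the sequence,
\begin{equation}
 \tau_n\le K_j\,j^{-n}\qquad\text{for all }n .
 \label{eq:upper}
\end{equation}

The same bound holds for $p=2$ in regime (II).
There $z(\ell_s)\le\me^{-s}$, so~\eqref{eq:RW} gives $P\le D_\Lambda$ pointwise, and we can use $D_\Lambda$ in the argument above.
Vitali's theorem then shows that~\eqref{eq:wlimit} and~\eqref{eq:upper} imply~\eqref{eq:fixedn}.
In particular, the representation~\eqref{eq:stieltjes} and the resummation~\eqref{eq:pade} are valid for all $d$.

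For the opposite bound, \eqref{eq:mug} and H\"older's inequality show that $(\tau_n/\tau_2)^{1/(n-2)}$ is nondecreasing in $n$.
Its limit at fixed $g$, $a$ and $L$ is $1/(gR)$.
For any fixed even $N\ge4$ and all $n\ge N$, equation~\eqref{eq:fixedn} gives
\begin{equation}
 \frac1{gR}\ge\left(\frac{\tau_n}{\tau_2}\right)^{\frac1{n-2}}\ge\left(\frac{\tau_N}{\tau_2}\right)^{\frac1{N-2}}\to\left(\frac{\tau_N^\cl}{\tau_2^\cl}\right)^{\frac1{N-2}} .
\end{equation}
The last expression can be made arbitrarily close to $1/j_c$ by the choice of $N$.
Combining this with~\eqref{eq:upper}, we obtain for $p=2$, in both regimes,
\begin{equation}
 gR\to j_c,\qquad \left(\frac{g^{2-n}|G_n|}{n!}\right)^{1/n}\to\frac1{j_c},
 \label{eq:cumulants}
\end{equation}
where $n\to\infty$ at an arbitrary rate.
With the sign from~\eqref{eq:signs}, this proves~\eqref{eq:intro2}.

In the double scaling limit, Stirling's formula turns~\eqref{eq:cumulants} into
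\begin{equation}
 g^2\log\left(g^n|G_n|\right)\to F_G(\epsilon)=\epsilon\left(\log\frac\epsilon{j_c}-1\right).
\end{equation}
The difference $F_G-F$ vanishes as $\epsilon\to0$.
Its derivative is $\log[j(\epsilon)/j_c]$, which increases strictly from $-\infty$ to $\infty$.
It therefore has exactly one positive zero, $\epsilon_*$.
The cumulants are exponentially smaller than the moments for $\epsilon<\epsilon_*$, and exponentially larger for $\epsilon>\epsilon_*$.

For general $p$ in regime (II), we obtain one half of the first limit in~\eqref{eq:cumulants}.
Suppose that $gR\ge r$ along a subsequence.
Then $w_g$ is analytic for $|j|<r$, vanishes at the origin, and satisfies $\operatorname{Re}w_g(j)\le w_g(r)\to w(r)$.
By the Borel-Carath\'eodory inequality, the functions $w_g$ are locally bounded in this disc.
Vitali's theorem and~\eqref{eq:wlimit} show that $w$ is analytic there, so that $r\le j_c$.
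Hence
\begin{equation}
 \limsup_{n\to\infty}\left(\frac{|G_n|}{n!}\right)^{1/n}=\frac1R\ge\left[1-o(1)\right]\frac g{j_c} .
 \label{eq:generalp}
\end{equation}
The cumulants thus grow factorially for every $p$ and $d$.
Appendix~\ref{app:jc} shows that $j_c\to1/\|v\|_\infty$ as $p\to\infty$.
Unlike the growth of the moments in~\eqref{eq:largeeps}, the rate~\eqref{eq:generalp} is therefore not suppressed by high powers of the interaction.

In QM, the constant $j_c$ is explicit.
Energy conservation in~\eqref{eq:m} gives $j=2y\sqrt{1-y^{2p-2}/p}$, where $y=\sum_n\tau_n^\cl j^{n-1}$ is the value of $m$ at $t=0$.
The right-hand side has positive derivative for $0\le y<1$ and attains its maximum at $y=1$.
By Pringsheim's theorem, the radius of convergence of $y(j)$ is its first singularity on the positive axis, so that
\begin{equation}
 j_c=2\sqrt{1-\frac1p}\qquad(d=1).
\end{equation}
For $p=2$, equation~\eqref{eq:mug} gives $|G_{n+2}/G_n|\sim n^2/R^2$ as $n\to\infty$.
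The coefficient of $n^2$, which was left undetermined in~\cite{Schenk}, is thus asymptotic to $g^2/2$ for the weakly coupled quartic oscillator.

\section{Conclusions}
\label{sec:conclusions}

We have shown that all connected correlation functions of $\phi^4$ theory are bounded by tree diagrams with exact propagators, and that at fixed $n$ the bound is saturated at weak coupling.
Combined with the Lee-Yang theorem, this determines the leading exponential behaviour of moments and cumulants throughout the double scaling limit.
The result covers the renormalised continuum theories in two and three dimensions, and the four-dimensional theory with cutoffs up to $\exp[o(1/g)]$.
A single classical function controls both quantities.
Its values on the real axis give the moments, and its radius of convergence gives the growth rate of the cumulants.

Several questions remain.
For $p\ge3$, we have found the exponent of the moments but only a lower bound on the growth rate of the cumulants, and for $d\ge2$ both results require the cutoff condition of regime (II).
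In four dimensions, the running of the coupling suggests that $g\log a\to0$ could be relaxed to $g^2\log a\to0$.
This weaker condition already suffices in~\eqref{eq:loops}, and the stronger one is used only for the propagator.
We have also not computed subexponential prefactors.
Finally, our bounds are Euclidean, and an application to scattering amplitudes would require control of their analytic continuation.

\appendix

\section{The Renormalised Propagator}
\label{app:prop}

Here we prove~\eqref{eq:prop} and $g^2B\to0$ in regime (I).
We follow the propagator as a function of the bare mass, a classical device~\cite{GJ} that is also used in~\cite{BD}.
A subscript $\nu\ge0$ refers to the squared mass $m_0^2+\nu$, so that $\chi_\nu\le1$ by~\eqref{eq:signs}.

We have $B_\nu=L^{-d}\sum_k\hat P_\nu(k)^2$.
For $r\ge1$ there are at most $K(Lr)^d$ momenta with $|k|\le r$, and there are $(L/a)^d$ in total.
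The infrared bound~\eqref{eq:IR} therefore gives
\begin{equation}
 B_\nu\le K\chi_\nu^{2-d/2}\quad(d\le3),\qquad
 B_\nu\le\min\left(K\log\frac2a,\;\frac{\chi_\nu^2}{a^4}\right)\quad(d=4).
 \label{eq:B}
\end{equation}
In particular, $\beta_\nu=3g^2B_\nu$ tends to zero uniformly in $\nu$.

Regarding $P_\nu$ as a function of the separation, differentiation with respect to the mass gives
\begin{equation}
 -\partial_\nu P_\nu=P_\nu*P_\nu-E_\nu,\qquad E_\nu(x)=-\frac12\int\md^dy\,G_{4,\nu}(0,x,y,y).
\end{equation}
By~\eqref{eq:treebound} with $n=4$, we have $0\le E_\nu\le\beta_\nu\,P_\nu*P_\nu$ pointwise.
In momentum space, $\partial_\nu\hat P_\nu^{-1}=1-\hat E_\nu/\hat P_\nu^2$.
At $k=0$ this gives $\partial_\nu\chi_\nu^{-1}\ge1-\beta_\nu\ge1/2$ eventually, so that $\chi_\nu\le(1+\nu/2)^{-1}$.
Inserting this into~\eqref{eq:B}, and splitting the integral at $\nu=a^{-2}$ when $d=4$, we find
\begin{equation}
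 I=\int_0^\infty\md\nu\,\beta_\nu\chi_\nu\le
 \begin{cases}Kg^2,&d\le3,\\ Kg^2\log^2(2/a),&d=4.\end{cases}
\end{equation}
Thus $I\to0$ in regime (I).

For $k\ne0$, set $Y_\nu=\hat P_\nu(k)^{-1}-\chi_\nu^{-1}\ge0$.
Its derivative is
\begin{equation}
 \partial_\nu Y_\nu=\frac{\hat E_\nu(0)-\hat E_\nu(k)}{\hat P_\nu(k)^2}-\hat E_\nu(0)\left(\frac1{\hat P_\nu(k)^2}-\frac1{\chi_\nu^2}\right).
\end{equation}
We integrate the pointwise bound on $E_\nu$ against $1-\cos kx$ and against $1$.
This shows that each of the two terms lies between $0$ and $\beta_\nu[\chi_\nu^2/\hat P_\nu(k)^2-1]$.
Since $\chi_\nu/\hat P_\nu(k)=1+\chi_\nu Y_\nu$, it follows that
\begin{equation}
 |\partial_\nu Y_\nu|\le\beta_\nu\chi_\nu\,Y_\nu(2+Y_\nu).
 \label{eq:Y}
\end{equation}
On a fixed lattice, rescaling $\phi$ by $\nu^{-1/2}$ gives $\hat P_\nu(k)=(\nu+m_0^2+\hat k^2)^{-1}+O(\nu^{-3})$.
Hence $Y_\nu\to\hat k^2$ as $\nu\to\infty$.
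We integrate~\eqref{eq:Y} downwards from there.
As long as $Y_\nu\le2\hat k^2$, we have $|\log(Y_\nu/\hat k^2)|\le2I(1+\hat k^2)$.
Once the right-hand side is smaller than $\log2$, this estimate extends to $\nu=0$ by continuity.
We conclude that $\hat P(k)-(1+k^2)^{-1}\to0$ uniformly on bounded sets of momenta.

By Poisson summation, the lattice Fourier coefficients of $\rho$ converge locally uniformly to $\hat f(\mathbf k)$, and they decay rapidly in $\mathbf k$, uniformly in $a$.
Now compare the Fourier series of $P\rho$ with that of the $L$-periodisation of $D\rho$.
By~\eqref{eq:IR}, the coefficients of both are dominated by the integrable function $K(1+k^2)^{-1}(1+|\mathbf k|)^{-d}$.
The difference of the two series therefore tends to zero uniformly.
Since $D\rho$ decays rapidly, its periodisation differs from $D\rho$ by $o(1)$ on $\Lambda$.
This proves the first limit in~\eqref{eq:prop}.
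The same argument gives the second limit for smooth $\psi$ of compact support.
It extends to $C_0$ by density, because $P$ and $D$ are nonnegative kernels of unit integral.
This last paragraph applies without change to $D_\Lambda$, in any dimension.

\section{Convergence of the Tree Expansion}
\label{app:jc}

We first show that $m(j)$ is bounded for $0<j<j_c$, by adapting a truncation argument of Brezis, Cazenave, Martel and Ramiandrisoa~\cite{BCMR}.
Choose $j<j'<j_c$, and set $\theta=j/j'$ and $V=j'\|v\|_\infty$.
The quantity $\int\rho\,m(j')=j'\int\rho v+\int v\,m(j')^\kappa$ is finite and $v>0$, so $m(j')$ is finite almost everywhere.
The function $r=m(j')-j'v$ is the increasing limit of the bounded iterates $r_0=0$, $r_{i+1}=D(j'v+r_i)^\kappa$.

Define $\Phi$ on $[0,\infty)$ by
\begin{equation}
 \left[\theta V+\Phi(s)\right]^{1-\kappa}=(V+s)^{1-\kappa}+\left(\theta^{1-\kappa}-1\right)V^{1-\kappa}.
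\end{equation}
This function is bounded and vanishes at zero.
Its derivative is $\Phi'=Q^\kappa$, where $Q=(\theta V+\Phi)/(V+s)$ decreases from $Q(0)=\theta$.
Hence $\Phi$ is concave, and $s\Phi'(s)\le\Phi(s)\le\theta s$.
The chain rule gives
\begin{equation}
 (-\Delta+1)\Phi(r_{i+1})\ge\Phi'(r_{i+1})\,(j'v+r_i)^\kappa .
\end{equation}
We apply $D$ and let $i\to\infty$ using Fatou's lemma, which yields
\begin{equation}
 \Phi(r)\ge D\left[Q(r)^\kappa(j'v+r)^\kappa\right]\ge D\left[jv+\Phi(r)\right]^\kappa .
\end{equation}
The second inequality holds because $(\theta y+\Phi(r))/(y+r)$ is nondecreasing in $y$ and $j'v\le V$.
Thus $jv+\Phi(r)$ is a bounded supersolution of~\eqref{eq:m}, and $\|m_k\|_\infty\le K_jj^{-k}$.
Since $j<j_c$ was arbitrary, the series converges in $C_0$ throughout $0<j<j_c$.

It remains to bound $j_c$.
A constant $y$ is a supersolution of~\eqref{eq:m} if $j\|v\|_\infty\le y-y^\kappa$, and maximising over $y$ gives a lower bound.
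For an upper bound, let $\Omega$ be a closed ball and $c_\Omega=\min_\Omega D1_\Omega>0$.
For $0<j<j_c$, the minimum $y$ of $m(j)$ over $\Omega$ satisfies both $y\ge c_\Omega y^\kappa$ and $y\ge j\min_\Omega v$.
Altogether,
\begin{equation}
 \left(1-\frac1\kappa\right)\frac{\kappa^{-1/(\kappa-1)}}{\|v\|_\infty}\le j_c\le\frac{c_\Omega^{-1/(\kappa-1)}}{\min_\Omega v}.
\end{equation}
Hence $0<j_c<\infty$.
Letting $p\to\infty$ and then shrinking $\Omega$ to a maximum of $v$, we obtain $j_c\to1/\|v\|_\infty$.

\end{document}
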